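\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Power-law growth for periodic KdV]{Power-Law Growth of Sobolev Norms for the Periodic KdV Equation with a Smooth Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Korteweg--de Vries (KdV) equation on the torus with a mean-zero
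space-time potential all of whose derivatives are bounded. Every Sobolev norm of a
smooth solution grows at most polynomially, and we show that polynomial growth does
occur. For every smooth initial datum of positive mean, and for a generic potential
that tends to zero with all its derivatives, the $H^s$ norm exceeds a multiple of
$t^{a(s+1/2)}$ along a sequence of times. Here $a>0$ is an absolute constant and
$s\geq0$ is arbitrary, so the $L^2$ norm is included. The growth comes from a cascade
to frequencies larger than $t^a$. The same holds for KdV with a smooth force, for data
of any mean.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the long time behavior of real solutions of the KdV equation with a
smooth, mean-zero potential,
\begin{equation}\label{eq:pot}
\left\{
\begin{array}{ll}
u_t+u_{xxx}+(u^2+\lambda u)_x=0, & x\in\T=\R/2\pi\Z,\quad t\geq0,\\
u(x,0)=g(x)\in C^\infty(\T), &
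\end{array}\right.
\end{equation}
and of the KdV equation with a smooth, mean-zero force,
\begin{equation}\label{eq:force}
\left\{
\begin{array}{ll}
u_t+u_{xxx}+2uu_x=f, & x\in\T,\quad t\geq0,\\
u(x,0)=g(x)\in C^\infty(\T). &
\end{array}\right.
\end{equation}
Without the perturbation, the conservation laws keep all Sobolev norms bounded. We ask
how fast these norms can grow once integrability is broken. We prove for both equations
that the worst rate is a power of $t$, with an exponent comparable to $1+s$ in $H^s$.

The study of upper bounds for such problems goes back to Bourgain \cite{B2} and
Staffilani \cite{S}. For \eqref{eq:pot}, Staffilani's method gives polynomial bounds on
the high norms, provided that the $H^1$ norm stays bounded. Erdo\u{g}an and Tzirakis
\cite{ET} proved that the nonlinear part of the solution of \eqref{eq:pot} is smoother
than the data. They deduced that every $H^s$ norm grows at most exponentially, and at
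most polynomially if $\lambda_x\in L^1_tL^\infty_x$.

There is a reason to expect much better bounds. A wave of frequency $N$ oscillates in
time at the rate $N^3$, so a perturbation with bounded derivatives in $x$ and $t$ acts
on it directly only with strength $O(N^{-\infty})$. For the linear Schr\"odinger
equation on the torus this heuristic is correct: by a theorem of Bourgain \cite{B3}, a
smooth potential with bounded derivatives causes growth at most $t^\eps$, for every
$\eps>0$. Power rates do appear when the potential is rough in time \cite{EKS}.

Among the known lower bounds, we mention the following. Colliander, Keel, Staffilani,
Takaoka and Tao \cite{CKSTT} obtained arbitrarily large finite growth for cubic NLS on
$\T^2$, and Guardia and Kaloshin \cite{GK} estimated the time it takes. Unbounded
orbits, with logarithmic rates, have been produced by smooth decaying potentials for the
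linear harmonic oscillator \cite{FR} and for the cubic one \cite{Ch}. G\'erard and
Grellier \cite{GG} proved generic fast growth for the cubic Szeg\H{o} equation, which
has no dispersion. For perturbations of KdV, see \cite{H} for recent results on long
time stability. We know of no earlier example of growth at a power rate for
\eqref{eq:pot} or \eqref{eq:force}.

We use two classes of perturbations.

\begin{defin}
Let $\cV$ be the Fr\'echet space of smooth real functions on $\T\times[0,\infty)$ that
have mean zero in $x$ at each time and whose derivatives of every order are bounded.
Let $\cV_0$ be the closed subspace of functions all of whose derivatives tend to zero
uniformly as $t\to\infty$. A property is \emph{generic} if it holds on a dense
$G_\delta$ subset of $\cV_0$.
\end{defin}

\subsection{Main Results}

The upper bound is elementary, and we record it first.

\begin{theorem}\label{thm:upper}
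Let $u$ solve \eqref{eq:pot} with $\lambda\in\cV$, or \eqref{eq:force} with $f\in\cV$.
Then for every $s\geq0$ there is a constant $C$ such that
\[
\|u(t)\|_{H^s}\leq C\la t\ra^{1+2s/3}.
\]
\end{theorem}

The main result is a lower bound of the same type.

\begin{theorem}\label{thm:main}
There is an absolute constant $a>0$ with the following property. Let $g\in C^\infty(\T)$
have positive mean $\la g\ra$. Then there is $\gamma>0$ such that, for generic
$\lambda\in\cV_0$, there are times $t_j\to\infty$ and integers $N_j>t_j^{\,a}$ for which
the solution of \eqref{eq:pot} satisfies
\begin{equation}\label{eq:main}
\|u(t_j)-\la g\ra\|_{H^{-1/2}}<1,\qquad |u_{N_j}(t_j)|>\gamma N_j^{1/2}.
\end{equation}
In particular,
\[
\|u(t_j)\|_{H^s}\geq\gamma\, t_j^{\,a(s+1/2)}\qquad\text{for all } s\geq0.
\]
\end{theorem}

\begin{theorem}\label{thm:force}
For every $g\in C^\infty(\T)$, of any mean, and for generic $f\in\cV_0$, the solution of
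\eqref{eq:force} satisfies the conclusions of Theorem~\ref{thm:main}.
\end{theorem}

{\bf Remark 1.} The best exponent in Theorem~\ref{thm:upper} therefore lies between
$a(s+\frac12)$ and $1+\frac23s$. The value of $a$ given by the proof is very small, and
we do not determine the best exponent.

{\bf Remark 2.} The growth is not caused by a resonance with a fixed Fourier mode. By
\eqref{eq:main}, the $H^{-1/2}$ norm at the times $t_j$ is bounded, and the mass sits at
a frequency that grows like a power of time. This is the behavior that the theorem of
\cite{B3} excludes for linear Schr\"odinger equations.

{\bf Remark 3.} The hypothesis $\lambda_x\in L^1_tL^\infty_x$ of \cite{ET} is not needed
for polynomial bounds. It was also used there to bound the $L^2$ norm, and for that
purpose it cannot be replaced by the decay of all derivatives of $\lambda$.

{\bf Remark 4.} The lower bound holds along a sequence of times, not for all large
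times. The proof uses the time dependence of the perturbation in an essential way, so it
says nothing about static potentials. It also leaves open the case $\la g\ra=0$ of
Theorem~\ref{thm:main}.

\vspace{2mm}

Here is an outline of the argument. In Birkhoff coordinates, a low Fourier coefficient of
the solution is a power series that involves all modes. A weak potential of low frequency
can therefore exchange action between high modes, provided that they satisfy a resonance
relation. We use the following relation. For $\vs=\pm1$, the identity
\begin{equation}\label{eq:identity}
(4n+\vs)^p+16(n+\vs)^p-9(2n+\vs)^p-(2n-\vs)^p=9\vs
\end{equation}
holds for $p=1$ and for $p=3$. The right side does not depend on $n$. Thus a wave with
wave number $9$ and temporal frequency close to $9$ can double the largest active
frequency, at every scale. In $O(\log N)$ steps it reaches the frequency $N$, and the
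coupling is only polynomially small in $N$.

All the steps have the same linear frequencies. We tell them apart by the nonlinear
frequency shifts, after giving the modes geometrically decreasing, randomly chosen
actions. One passage through the chain delivers only a tiny amount of action to the mode
$N$. We therefore empty the chain and repeat, polynomially many times, until the mode $N$
has amplitude comparable to $N^{1/2}$. This requires a lower bound for the coupling in
the presence of a large cnoidal wave, which we obtain from a Darboux transformation.

Several of these ideas have precedents. Chains of resonances are the basis of
\cite{CKSTT}, and the control of high modes through low ones is the theme of \cite{AS}.
Driving a KdV wave by following its nonlinear frequency is known in physics as
autoresonance \cite{FS}. The random choice in Lemma~\ref{lem:avoid} is modeled on the
form of the local lemma used in \cite{PS}. Baire's theorem is applied to the growth of
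norms in \cite{GG}.

\subsection{Notation}
We write $u=\sum_nu_ne^{inx}$, $\la u\ra=u_0$ and $\la t\ra=1+|t|$. The mean-zero real
functions in $H^s$ form the space $H^s_0$, with norm $\||n|^su_n\|_{\ell^2}$. The space
$\ell^2_s$ consists of the sequences $(z_n)_{n\neq0}$ with $z_{-n}=\bar z_n$ and
$|n|^sz_n\in\ell^2$. The actions of $z$ are $I_n=z_nz_{-n}$, $n\geq1$, and $e_n$ denotes
the $n$th coordinate vector. The notation $A\les B$ means $A\leq CB$. Norms
$\|\cdot\|_{C^D}$ are taken in both $x$ and $t$.

For a finitely supported integer vector $k=(k_n)_{n\geq1}$ we set
\[
m(k)=\sum k_nn,\qquad m_3(k)=\sum k_nn^3,\qquad
z^k=\prod_{k_n>0}z_n^{k_n}\prod_{k_n<0}z_{-n}^{-k_n}.
\]
A monomial has \emph{charge} $k$ if it is $z^k$ times a monomial in the actions.

\section{Some Results on the KdV Evolution}

In this section we collect the known results that we need, and we prove
Theorem~\ref{thm:upper}.

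Equations \eqref{eq:pot} and \eqref{eq:force} are globally well-posed in $H^s$ for
$s\geq0$; see \cite{B1,S} and \cite[Section~2]{ET}. The local solutions are obtained by a
contraction. Hence, on bounded time intervals, they depend continuously on the data in
$H^s$ and on the smooth perturbation.

Let $c=\la g\ra$. We pass to a moving frame, setting $v(x,t)=u(x+2ct,t)-c$ and writing
$\lambda$ again for $\lambda(x+2ct,t)$. This preserves $\cV$ and $\cV_0$, and it turns
\eqref{eq:pot} into
\begin{equation}\label{eq:v}
v_t+v_{xxx}+(v^2)_x=-\big(\lambda(c+v)\big)_x,\qquad \la v\ra=0.
\end{equation}
The function $w=v+\lambda/2$ then solves a forced equation:
\begin{equation}\label{eq:w}
w_t+w_{xxx}+(w^2)_x=f,\qquad
f=\tfrac12(\lambda_t+\lambda_{xxx})-c\lambda_x+\tfrac14(\lambda^2)_x.
\end{equation}
The same change of frame reduces \eqref{eq:force} to the case of mean zero.

The next theorem is due to Kappeler and P\"oschel \cite{KP}, Kappeler, M\"ohr and Topalov
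\cite{KMT}, and Kappeler and Molnar \cite{KM}. All parts can be found in the
introduction of \cite{KM}. We have rescaled them to our normalization.

\begin{theorem}\label{thm:birk}
There is a map $\Phi$ that is a real analytic diffeomorphism
$H^s_0\to\ell^2_{s+1/2}$ for every $s\geq-1/2$, with the following properties.
\begin{itemize}
\item[(i)] $\Phi(0)=0$ and $d\Phi(0)w=(|n|^{-1/2}w_n)$.
\item[(ii)] $\Phi$ is canonical. That is, a Hamiltonian vector field
$\dot w_n=in\,\partial G/\partial w_{-n}$ becomes
$\dot z_n=i\,\partial G/\partial z_{-n}$ for $n\geq1$.
\item[(iii)] The translation $w\mapsto w(\cdot+y)$ becomes $z_n\mapsto e^{iny}z_n$. The
unperturbed KdV equation becomes $\dot z_n=i\omega_n(I)z_n$, where
$\omega_{-n}=-\omega_n$.
\item[(iv)] The map $I\mapsto(\omega_n(I)-n^3)_{n\geq1}$ is real analytic from the
positive cone of $\ell^1$ to $\ell^\infty$, and
$\omega_n(I)=n^3-\frac23I_n+O(\|I\|_{\ell^1}^2)$ near $I=0$.
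\end{itemize}
\end{theorem}

We write $\Psi=\Phi^{-1}$, and we let $w_m(z)$ be the $m$th Fourier coefficient of
$\Psi(z)$. It is a bounded holomorphic function on a fixed complex ball around $0$ in
$\ell^2$. By (iii), every monomial in its Taylor series has a charge $k$ with $m(k)=m$.
By (iv), if $r$ is small and $\|I\|_{\ell^1},\|I'\|_{\ell^1}\leq2r^2$, then
\begin{equation}\label{eq:twist}
\omega_n(I')-\omega_n(I)=-\tfrac23(I'_n-I_n)+O\big(r^2\|I'-I\|_{\ell^1}\big),
\end{equation}
uniformly in $n$ and with an absolute constant.

In the appendix we use the binary Darboux transformation, see \cite{MS}. The substitution
$w=-3q$ turns unperturbed KdV into $q_t+q_{xxx}-6qq_x=0$.

\begin{theorem}\label{thm:darboux}
Let $q$ solve $q_t+q_{xxx}-6qq_x=0$, and let $\psi_1,\dots,\psi_d$ solve
\begin{equation}\label{eq:lax}
-\psi_i''+q\psi_i=E_i\psi_i,\qquad \partial_t\psi_i=(2q+4E_i)\psi_i'-q'\psi_i,
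\end{equation}
where primes denote $x$-derivatives. Suppose that the functions $S_{ij}$ satisfy
\begin{equation}\label{eq:S}
\begin{gathered}
S_{ij}'=\psi_i\psi_j,\qquad (E_j-E_i)S_{ij}=\psi_i'\psi_j-\psi_i\psi_j',\\
\partial_tS_{ij}=6q\psi_i\psi_j-4(\psi_i''\psi_j-\psi_i'\psi_j'+\psi_i\psi_j'').
\end{gathered}
\end{equation}
Then, for any constants $\zeta_j$, the function
$q-2\partial_x^2\log\det(\delta_{ij}+\zeta_jS_{ij})$ solves the same equation wherever
the determinant is not zero.
\end{theorem}

By \eqref{eq:lax}, the $x$-derivatives of the last two identities in \eqref{eq:S} follow
from the first one.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It suffices to consider \eqref{eq:w} with an arbitrary $f\in\cV$. Multiplying by $w$
gives $\|w(t)\|_{L^2}\les\la t\ra$. By interpolation we may assume that $s$ is a positive
integer.

KdV has a conserved quantity $Q_s(w)$ equal to $\int(\partial^sw)^2$ plus a linear
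combination of integrals $\int\prod_{i=1}^d\partial^{b_i}w$, where $d\geq3$, $b_i<s$ and
$\sum(b_i+2)=2s+4$. For $d\geq2$ and $b_i<s$, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{eq:GN}
\int\prod_{i=1}^d|\partial^{b_i}w|\les\|w\|_{H^s}^\alpha\|w\|_{L^2}^{d-\alpha},
\qquad s\alpha=\sum b_i+\frac d2-1.
\end{equation}
Let $R=R(t)$ be the larger of $\la t\ra^{2/3}$ and
$\sup_{t'\leq t}\|w(t')\|_{H^s}^{1/(s+3/2)}$. Up to time $t$, the right side of
\eqref{eq:GN} is $\les R^{\sum(b_i+2)-1}$.

For the lower order terms of $Q_s$ we have $d-\alpha\geq1$, so they are
$\les\la t\ra R^{2s+3/2}$. The derivative $\frac d{dt}Q_s(w)$ is a sum of terms in which
one factor $w$ is replaced by $f$. The term linear in $w$ is
$\les\|w\|_{L^2}\les R^{3/2}$, and the others are $\les R^{2s+1}$ by \eqref{eq:GN}. Hence
\[
R^{2s+3}\les\la t\ra^{(4s+6)/3}+\la t\ra R^{2s+3/2}+\la t\ra R^{2s+1}.
\]
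This gives $R\les\la t\ra^{2/3}$, which is the claim.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:force}}

The heart of the matter is the following statement on a finite time interval. We prove it
in Section~\ref{sec:prop}.

\begin{prop}\label{prop:cascade}
There is an absolute constant $C_0$ with the following property. For every $c>0$ there is
$r>0$ such that the following holds for all sufficiently large $N$ of the form $2^J+1$.
There are a time $t_N\leq N^{C_0}$ and a potential $\lambda\in\cV$, supported in
$0<t<t_N$, with $\|\lambda\|_{C^D}\leq C(D,c)/N$ for all $D$, such that the solution of
\eqref{eq:v} with $v(0)=0$ satisfies
\[
\|v(t_N)\|_{H^{-1/2}}<1,\qquad |v_N(t_N)|>\tfrac r2N^{1/2}.
\]
\end{prop}

To apply it more than once, we need to bring the solution back to rest.

\begin{lemma}\label{lem:rest}
Let $g\in C^\infty(\T)$, and fix $D$ and $\eps>0$.
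\begin{itemize}
\item[(a)] There is $f\in\cV$, compactly supported in $t>0$, with
$\|f\|_{C^D}\leq\eps$, such that the solution of \eqref{eq:force} equals $\la g\ra$ for
all large $t$.
\item[(b)] If $\la g\ra>0$, the same holds for \eqref{eq:pot}, with $\lambda$ in place of
$f$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c=\la g\ra$, $z^0=\Phi(g-c)$, and let $I^0$ be the actions of $z^0$. Let
$\vartheta:\R\to[0,1]$ be smooth, equal to $1$ for $t\leq1$ and to $0$ for $t\geq2$. For
large $L$ define, in the moving frame,
\[
z_n(t)=\vartheta(t/L)z_n^0\exp\Big(i\int_0^t\omega_n\big(\vartheta(t'/L)^2I^0\big)dt'\Big),
\qquad v(t)=\Psi(z(t)).
\]
The curve $z(t)$ and each of its time derivatives stay in compact subsets of every
$\ell^2_s$, independent of $L\geq1$. So $v$ is bounded in every $C^D$. It solves KdV with
a mean-zero force $f$ that is supported in $L\leq t\leq2L$ and is $O(1/L)$ in every
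$C^D$. This proves (a).

For (b), suppose first that $\|g-c\|_{H^{3/4}}$ is small. Then $|v|<c/2$ everywhere,
because $\Phi$ and $\Psi$ are continuous at $0$. We set
\[
\lambda=\frac{b(t)-\partial_x^{-1}f}{c+v},
\]
with $b(t)$ chosen so that $\lambda$ has mean zero. Then $v$ solves \eqref{eq:v}, and
$\lambda=O(1/L)$ in every $C^D$.

It remains to show that we can get arbitrarily close to $c$ in $H^{3/4}$. We work with
\eqref{eq:pot}. Let $\mathcal R$ be the set of states $u(t)$ reached by potentials that
are compactly supported in $(0,t)$ and have $C^D$ norm at most $\eps$. Put
\[
\cM=\frac12\int u^2,\qquad H=\int\Big(\frac{u_x^2}2-\frac{u^3}3\Big),\qquad
\mathcal E=H+C_1(1+\cM)^2,
\]
with $C_1=C_1(c)$ large. For $U=u-c$ we have
\begin{equation}\label{eq:cubic}
\int|U|^3\leq\tfrac12\|U'\|_{L^2}^2+C\|U\|_{L^2}^{10/3},
\end{equation}
so $\mathcal E$ is coercive in $H^1$. A minimizing sequence $u^j$ for $\mathcal E$ on
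$\mathcal R$ therefore has a subsequence that converges in $H^{3/4}$ to some
$u^*\in H^1$. We claim that $u^*=c$.

For smooth solutions of \eqref{eq:pot},
\[
\frac d{dt}\cM=-\frac12\int\lambda_xu^2,\qquad
\frac d{dt}\Big(H-\frac12\int\lambda u^2\Big)=-\frac12\int\lambda_tu^2.
\]
Thus the change in $\mathcal E$ caused by a compactly supported potential extends to a
continuous function of the initial state in $L^2$. Let $u^*(x,t)$ be the KdV evolution of
$u^*$, and let $\beta=2C_1(1+\cM(u^*))$. At the state $u^*$, the change caused by the
potential $\rho\lambda$ is
\[
-\frac\rho2\iint(\lambda_t+\beta\lambda_x)(u^*)^2\,dx\,dt+o(\rho),\qquad\rho\to0.
\]
If the integral were nonzero for some $\lambda$, then one fixed small potential would
lower $\mathcal E(u^j)$ by a fixed amount for all large $j$. This is impossible. Hence
$(\partial_t+\beta\partial_x)(u^*)^2$ does not depend on $x$, and it vanishes because
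$\cM$ is conserved. Since $u^*$ is continuous, $u^*=c+U(x-\beta t)$. Testing the equation
of this traveling wave against $U$ gives
\[
\|U'\|_{L^2}^2+(\beta-2c)\|U\|_{L^2}^2=\int U^3.
\]
By \eqref{eq:cubic} and the choice of $C_1$, this forces $U=0$.
\end{proof}

We can now prove Theorem~\ref{thm:main}. Let $c=\la g\ra$, $\gamma=r/2$ and
$a=1/(2C_0)$. Let $\mathcal O_j$ be the set of $\lambda\in\cV_0$ for which there are
$t_j>j$ and $N_j>t_j^{\,a}$ satisfying \eqref{eq:main}. This set is open by continuous
dependence. By Baire's theorem it is enough to show that it is dense.

Potentials with compact support are dense in $\cV_0$. Take one, and fix $D$ and $\eps$.
After it has been switched off, apply Lemma~\ref{lem:rest}(b). We obtain a time $t_*>j$
at which $u\equiv c$. Then apply the potential of Proposition~\ref{prop:cascade}, with
$N$ so large that its $C^D$ norm is at most $\eps$ and $t_*+N^{C_0}<N^{2C_0}$. The
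resulting potential belongs to $\mathcal O_j$, and it is within $\eps$ of the given one
in $C^D$. This proves Theorem~\ref{thm:main}.

The proof of Theorem~\ref{thm:force} is the same. We use Lemma~\ref{lem:rest}(a), and
then the force that \eqref{eq:w} associates with the potential of
Proposition~\ref{prop:cascade} for $c=1$. \qed

\section{Proof of Proposition~\ref{prop:cascade}}\label{sec:prop}

Let $K=200$. We choose a large integer $j_0$, a small number $\theta>0$ and a large
number $\sigma$, all absolute. We then choose a small $r>0$ depending on $c$. Finally,
$N=2^J+1$ is large in terms of all of these. Implicit constants never depend on $N$, and
$C_K$ denotes constants that depend only on $K$.

Let $n_1<\dots<n_M$ be the numbers $2^j\pm1$ with $j_0\leq j\leq J-1$, and let
$n_{M+1}=N$. Put
\[
\delta=N^{-\sigma},\qquad \eta=\delta^{100},\qquad T=\eta^{-3},\qquad h=\eta^6.
\]
Since $M\leq2\log_2N$, we can fix $\sigma$, depending only on $\theta$, so that
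\begin{equation}\label{eq:delta}
\delta\leq(\theta/30)^{100M}N^{-100}.
\end{equation}

\subsection{The chain of resonances}
For $1\leq\mu\leq M+1$ we define a vector $k^\mu$. If $\mu\leq4$, then
$k^\mu=e_{n_\mu}$. Otherwise $n_\mu=4n+\vs$, where $n$ is a power of $2$ and $\vs=\pm1$,
and we set
\[
k^\mu=e_{4n+\vs}+16e_{n+\vs}-9e_{2n+\vs}-e_{2n-\vs}.
\]
In both cases $k^\mu$ is supported on $\{n_1,\dots,n_\mu\}$, its entry at $n_\mu$ is $1$,
and $\|k^\mu\|_{\ell^1}\leq27$. By \eqref{eq:identity}, the pair
$(m(k^\mu),m_3(k^\mu))$ equals $(n_\mu,n_\mu^3)$ for $\mu\leq4$ and $(9\vs,9\vs)$ for
$\mu>4$. In particular it is bounded independently of $N$.

Consider the monomials in $w_{m(k^\mu)}(z)$ of the form $z^{k^\mu}I_N^l$, $l\geq0$, and
write their sum as $z^{k^\mu}g_\mu(I_N)$. The following bound is proved in the appendix.

\begin{lemma}\label{lem:coupling}
For $1\leq\mu\leq M+1$ and $0\leq I_N\leq r^2$ we have $|g_\mu(I_N)|\geq N^{-50}$.
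\end{lemma}

Next we describe the resonances that can compete with $k^\mu$. Let
$P_\mu=\{n_1,\dots,n_\mu\}\cup\{N\}$. We call a nonzero integer vector $\kappa$
\emph{$\mu$-small} if
\[
m(\kappa)=0,\qquad \sum_{n\in P_\mu\setminus\{N\}}|\kappa_n|\leq K+27,\qquad
\sum_{n\notin P_\mu}|\kappa_n|\leq2.
\]
No restriction is placed on $\kappa_N$. Let $\cK_\mu$ be the set of $\mu$-small vectors
with $m_3(\kappa)=0$. The \emph{index} of $\kappa\in\cK_\mu$ is the least $i<\mu$ with
$\kappa_{n_i}\neq0$. If there is no such $i$, we call $\kappa$ \emph{exceptional}.

\begin{lemma}\label{lem:arith}
\begin{itemize}
\item[(a)] If $\kappa\in\cK_\mu$, then $\|\kappa\|_{\ell^1}\leq C_K$. If $\kappa$ is
$\mu$-small and not in $\cK_\mu$, then $|\kappa\cdot\omega(I)|\geq\frac12$ whenever
$\|I\|_{\ell^1}\leq2r^2$.
\item[(b)] At most $C_K(2(\mu-i)+3)^{K+27}$ elements of $\cK_\mu$ have index $i$, and at
most $C_K$ are exceptional.
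\item[(c)] If $\kappa\in\cK_\mu$ is exceptional, then $\mu\leq M$,
$\kappa_{n_\mu}\neq0$ and $\sum_{n\notin P_\mu}|\kappa_n|=2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p=\kappa_N$. We encode the part of $\kappa$ outside $P_\mu$ by two integers
$y_1,y_2$ with $|y_i|\notin P_\mu$, which contribute $y_1+y_2$ to $m(\kappa)$ and
$y_1^3+y_2^3$ to $m_3(\kappa)$. The value $0$ stands for a missing entry, and
$y_1+y_2\neq0$ unless both are $0$.

Since $m(\kappa)=0$, we have $|y_1+y_2|\geq(|p|-K-27)N$. Also
$|y_1^3+y_2^3|\geq|y_1+y_2|^3/4$. So $|m_3(\kappa)|\geq|p|$ if $|p|\geq C_K$. Part (a)
follows, because $m_3(\kappa)$ is an integer and
$\kappa\cdot\omega=m_3(\kappa)+O(r^2\|\kappa\|_{\ell^1})$.

The entries of $\kappa\in\cK_\mu$ on $P_\mu$ determine $y_1+y_2$ and $y_1^3+y_2^3$, and
hence the pair $\{y_1,y_2\}$. Counting those entries gives (b).

Let $\kappa$ be exceptional. Suppose first that it vanishes on $P_\mu\setminus\{N\}$.
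Then $p\neq0$, $y_1+y_2=-pN$ and $y_1^3+y_2^3=-pN^3$, so
$p^2N^2+3(y_1-y_2)^2=4N^2$. Both $|p|=1$ and $|p|=2$ force some $|y_i|$ to equal $N$,
which is excluded. Hence $\mu\leq M$ and $q=\kappa_{n_\mu}\neq0$.

Suppose now that $y_2=0$. Then $x=N/n_\mu$ solves $(px+q)^3=px^3+q$. This equation is
trivial only if $p=0$ and $q=\pm1$, in which case $|y_1|=n_\mu$ is excluded. So $x$
belongs to a finite set that depends only on $K$. Now $x=(2^J+1)/(2^j\pm1)$, so $J-j$ is
bounded. For fixed $J-j$, this ratio tends to $2^{J-j}$ as $j\to\infty$, and by parity it
never equals $2^{J-j}$. This is a contradiction if $j_0$ is large.
\end{proof}

\subsection{A single pulse}
Let $\|z\|_{\rm out}$ be the $\ell^2$ norm of the coordinates $z_n$ with
$|n|\notin P_\mu$. We call a state $z=\Phi(v)$ \emph{$\mu$-admissible} if
\begin{gather}
\|z\|_{\rm out}\leq\eta,\qquad I_N\leq r^2,\qquad
\sum_{n\in P_\mu\setminus\{N\}}I_n\leq\delta^2,\qquad
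I_{n_\nu}\geq\tfrac12\theta^M\delta^2\quad(\nu<\mu),\label{eq:adm1}\\
|\kappa\cdot\omega(I)|\geq\eta^2\quad
\text{for all $\kappa\in\cK_\mu$ that are not exceptional.}\label{eq:adm2}
\end{gather}
We call it \emph{critical} if moreover $|\kappa\cdot\omega(I)|<\eta^2$ for some
exceptional $\kappa$.

\begin{lemma}\label{lem:pulse}
Let $v(0)$ be smooth, with $z=\Phi(v(0))$ $\mu$-admissible. Choose a sign $\pm$, and in
the case of the minus sign assume that $|z_{n_\mu}|\geq\eta^2$. Then there is a potential
supported in $0<t<T$, with $\|\lambda\|_{C^D}\leq C(D,c)\eta^9$ for all $D$, such that
$z'=\Phi(v(T))$ and its actions $I'$ satisfy
\begin{gather}
\tfrac12\delta^{27}h\leq\pm\big(|z'_{n_\mu}|-|z_{n_\mu}|\big)\les h,\label{eq:p1}\\
\big\|I'-I-(I'_{n_\mu}-I_{n_\mu})k^\mu\big\|_{\ell^1}\les N\eta^2h,\label{eq:p2}\\
\|z'\|_{\rm out}-\|z\|_{\rm out}\les
\begin{cases}N\eta h&\text{if $z$ is critical,}\\ N\eta^2h&\text{otherwise.}\end{cases}
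\label{eq:p3}
\end{gather}
\end{lemma}

\begin{proof}
Write $k=k^\mu$, $m=m(k)$, $\omega=\omega(I)$, $\Omega=k\cdot\omega$ and
$\eps=h/T=\eta^9$. Fix a real $\chi\in C_c^\infty(0,1)$ with $\int\chi=1$. For a phase
$\alpha$ to be chosen, let
\[
\lambda=2\Re\Big(\frac{2m\eps e^{-i\alpha}}{\Omega-m^3-2cm}\,\chi(t/T)\,
e^{i(mx+\Omega t)}\Big).
\]
Up to $O(r^2)$, the denominator is $-2cn_\mu$ or $-\vs(720+18c)$. So it is bounded away
from zero, and $\lambda$ has the stated size.

We follow $w=v+\lambda/2$, which agrees with $v$ at $t=0$ and $t=T$. Up to an error
$O(\eps^2)$, the force in \eqref{eq:w} is the Hamiltonian vector field of
\[
2\eps\Re\big(e^{i\alpha}\chi_T(t/T)e^{-i\Omega t}w_m\big).
\]
Here $\chi_T$ is $\chi$ plus a multiple of $\chi'$ of size $O(1/T)$, so $\int\chi_T=1$.

Let $z(t)=\Phi(w(t))$, and let $y_n(t)=z_n(t)\exp(-i\int_0^t\omega_n(I(t'))dt')$. In
$\ell^2$, the perturbing vector field and its Lipschitz constant are $O(\eps)$. So
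$y(t)=z+O(\eps T)$. By \eqref{eq:twist}, the phases $\int_0^t\omega_n(I(t'))dt'$ differ
from $\omega_nt$ by $O(\eps T^2)$, uniformly in $n$. Inserting both facts in the equation
for $y$, we get
\begin{equation}\label{eq:first}
y(T)=z+hX_G(z)+O_{\ell^2}(\eps^2T^3),\qquad \eps^2T^3=\eta^3h.
\end{equation}
Here $(X_G)_n=i\,\partial G/\partial\bar z_n$ for $n\geq1$, and
\[
G(z)=2\Re\Big(e^{i\alpha}\int_0^1\chi_T(s)e^{-i\Omega Ts}
w_m\big(e^{i\omega Ts}z\big)\,ds\Big),
\]
with $\omega$ regarded as a constant. Note that $|z'_n|=|y_n(T)|$.

We expand $w_m$. Call $z_n$ a chain variable if $|n|\in P_\mu\setminus\{N\}$, and an
outer variable if $|n|\notin P_\mu$. We keep the monomials of degree at most $K$ in the
chain variables and at most $2$ in the outer variables, with all powers of $z_{\pm N}$.
By \eqref{eq:adm1}, the remainder has gradient $O(\delta^K+\eta^2)=O(\eta^2)$.

Each monomial that we keep involves at most $K+4$ variables. By Cauchy's estimates its
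coefficient is $\les C_K^{\,\deg}$, so the series in $z_{\pm N}$ converge geometrically
when $r$ is small. There are at most $(2M+1)^K\leq N$ monomials in the chain variables.
Once the other factors are fixed, the signed frequencies of the outer factors have a
prescribed sum. So the terms that are quadratic in the outer variables act on them as
weighted shifts with bounded weights. These remarks give two estimates in $\ell^2$.
\begin{itemize}
\item If we multiply the retained monomials by any numbers of modulus at most $1$, the
gradient of the sum is $O(N)$.
\item If only monomials with two outer factors are included, then the outer components of
the gradient are $O(N\eta)$ and the other components are $O(N\eta^2)$.
\end{itemize}

In $G$, a monomial of charge $k+\kappa$ is multiplied by
$\int\chi_T(s)e^{iT\kappa\cdot\omega s}ds$. This factor is $1$ if $\kappa=0$. It is
$O(\eta^2)$ if $|\kappa\cdot\omega|\geq\eta^2$, because $T\eta^2=\eta^{-1}$. Every
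$\kappa\neq0$ that occurs is $\mu$-small. By Lemma~\ref{lem:arith}(a) and
\eqref{eq:adm2}, the only ones left are exceptional, and they are present only if $z$ is
critical. By Lemma~\ref{lem:arith}(c), their monomials have two outer factors. Therefore
\begin{equation}\label{eq:G0}
y(T)=z+hX_{G_0}(z)+hE,\qquad G_0=2\Re\big(e^{i\alpha}z^k\tilde g(I)\big),
\end{equation}
where $z^k\tilde g(I)$ is the sum of the retained monomials of charge $k$. The components
of $E$ in $P_\mu$ are $O(N\eta^2)$. Its outer components are $O(N\eta)$ if $z$ is
critical and $O(N\eta^2)$ otherwise.

We have $\tilde g(I)=g_\mu(I_N)+O(N\delta^2)$. Write $z^k=z_{n_\mu}\Pi$ and
$A=|\Pi\tilde g|$. The monomial $\Pi$ has degree at most $26$ and involves only the modes
$n_\nu$ with $\nu<\mu$. So Lemma~\ref{lem:coupling}, \eqref{eq:adm1} and \eqref{eq:delta}
give
\[
\delta^{27}\leq\tfrac12\big(\tfrac12\theta^M\delta^2\big)^{13}N^{-50}\leq A\les1.
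\]
Now
\[
(X_{G_0})_{n_\mu}=ie^{-i\alpha}\overline{\Pi\tilde g}
+2iz_{n_\mu}\Re\big(e^{i\alpha}z^k\partial_{I_{n_\mu}}\tilde g\big).
\]
The second term is orthogonal to $z_{n_\mu}$. We choose $\alpha$ so that the first term
is a positive multiple of $\pm z_{n_\mu}$; if $z_{n_\mu}=0$, any $\alpha$ will do. Then
$|z'_{n_\mu}|=|z_{n_\mu}|\pm hA+O(N\eta^2h)$, which gives \eqref{eq:p1}.

For every $n$ we have
\[
\Re\big(\bar z_n(X_{G_0})_n\big)=k_n\Im\big(e^{i\alpha}z^k\tilde g\big).
\]
So, to first order, $X_{G_0}$ changes the actions by a multiple of $k$, and it does not
change the outer actions. The second order terms are $O(N^2h^2)$ for the actions and
$O(N^2h^2\eta)$ for $\|z\|_{\rm out}$. Together with the bounds on $E$, this gives
\eqref{eq:p2} and \eqref{eq:p3}.
\end{proof}

\subsection{Choice of the actions}
Given $I_*\in[0,r^2/2]$ and numbers $b_1,\dots,b_M$, put
\[
I^\mu=I_*e_N+\sum_{\nu<\mu}b_\nu k^\nu,\qquad 1\leq\mu\leq M+1.
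\]
If $b_\nu\in[\theta^\nu\delta^2,2\theta^\nu\delta^2]$ and $\theta$ is small, then
$I^\mu_{n_\nu}\geq\frac34\theta^\nu\delta^2$ for $\nu<\mu$.

\begin{lemma}\label{lem:avoid}
For every $I_*\in[0,r^2/2]$ there are
$b_\nu\in[\theta^\nu\delta^2,2\theta^\nu\delta^2]$ such that, for every $\mu$, condition
\eqref{eq:adm2} holds whenever $\|I-I^\mu\|_{\ell^1}\leq100\,\theta^\mu\delta^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:twist} and Lemma~\ref{lem:arith}(a), it suffices to arrange that
\begin{equation}\label{eq:avoid}
|\kappa\cdot\omega(I^\mu)|\geq C_*\theta^\mu\delta^2
\end{equation}
for all $\mu$ and all non-exceptional $\kappa\in\cK_\mu$, where $C_*$ is a large constant
depending only on $K$.

Choose the $b_\nu$ independently and uniformly. If $\kappa$ has index $i$, then
$\kappa\cdot k^i=\kappa_{n_i}$ is a nonzero integer. By \eqref{eq:twist}, the derivative
of $\kappa\cdot\omega(I^\mu)$ in $b_i$ has modulus at least $1/3$. So, conditionally on
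all the other $b_\nu$, inequality \eqref{eq:avoid} fails with probability at most
$6C_*\theta^{\mu-i}$.

Let $\mathcal G_\mu$ be the event that \eqref{eq:avoid} holds at the stages
$1,\dots,\mu$. It depends only on $b_1,\dots,b_{\mu-1}$, and
$\mathbb P(\mathcal G_1)=1$. We show by induction that
$\mathbb P(\mathcal G_\mu)\geq\frac12\mathbb P(\mathcal G_{\mu-1})$. If
$\kappa\in\cK_\mu$ has index $i$, then $\mathcal G_{\mu-1}\subset\mathcal G_i$ and
$\mathcal G_i$ is independent of $b_i$. Hence the part of $\mathcal G_{\mu-1}$ on which
\eqref{eq:avoid} fails for $\kappa$ has probability at most
\[
6C_*\theta^{\mu-i}\,\mathbb P(\mathcal G_i)\leq
6C_*(2\theta)^{\mu-i}\,\mathbb P(\mathcal G_{\mu-1}).
\]
By Lemma~\ref{lem:arith}(b), the sum of these bounds over $\kappa$ is at most
\[
6C_*C_K\sum_{l\geq1}(2l+3)^{K+27}(2\theta)^l\ \mathbb P(\mathcal G_{\mu-1}).
\]
This is at most $\frac12\mathbb P(\mathcal G_{\mu-1})$ if $\theta$ is a small absolute
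constant. So $\mathcal G_{M+1}$ is not empty.
\end{proof}

\subsection{The cycles}
We start from $z=0$ and repeat the following cycle until, at the end of a cycle,
$I_N\geq r^2/2$. Let $I_*$ be the value of $I_N$ when the cycle begins, and choose the
$b_\nu$ by Lemma~\ref{lem:avoid}. A cycle has $2M+1$ stages. Each stage is a succession
of pulses from Lemma~\ref{lem:pulse}, with a fixed $\mu$ and a fixed sign.
\begin{itemize}
\item[1.] For $\mu=1,\dots,M$ in turn, use the plus sign until $I_{n_\mu}\geq b_\mu$.
\item[2.] For $\mu=M+1$, use the plus sign until $I_N$ has increased by at least
$\delta^3$.
\item[3.] For $\mu=M,\dots,1$ in turn, use the minus sign until $|z_{n_\mu}|<\eta^2$.
\end{itemize}
We prove by induction on the pulses that the state is always admissible. So assume that
all earlier pulses started from admissible states. By \eqref{eq:p1}, a stage contains
$O(\delta^{-27}/h)$ pulses. By \eqref{eq:p2}, during a stage the actions move parallel to
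$k^\mu$, up to a total error $O(N\eta^2\delta^{-27})$, which is much smaller than $\eta$.

\emph{The actions.} At the start of a cycle, $I=I_*e_N+O(\eta^2)$ in $\ell^1$. In Step~1
the mode $n_\mu$ starts with action at most $\eta^2$, and it overshoots $b_\mu$ by
$O(h)$. So throughout stage $\mu$ of Step~1,
\begin{equation}\label{eq:track}
I=I^\mu+I_{n_\mu}k^\mu+\text{error},
\end{equation}
with an error of size at most $2M\eta\leq\delta^4$. During Step~2 we have
$\|I-I^{M+1}\|_{\ell^1}\leq30\delta^3$.

In Step~3, let $d_\mu=\|I-I^{\mu+1}\|_{\ell^1}$ at the start of stage $\mu$. Since
$I^{\mu+1}=I^\mu+b_\mu k^\mu$, formula \eqref{eq:track} holds during this stage with an
error of size at most $28d_\mu+\eta$. It follows that $d_{\mu-1}\leq28d_\mu+2\eta$. So
all these errors are at most $30^{M+1}\delta^3$, which is at most $\theta^{M+1}\delta^2$
by \eqref{eq:delta}.

In every stage we therefore have $\|I-I^\mu\|_{\ell^1}\leq100\,\theta^\mu\delta^2$. This
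gives \eqref{eq:adm2}. The conditions on the chain actions in \eqref{eq:adm1} follow from
\eqref{eq:track} and the size of the $b_\nu$. The vectors $k^\mu$ with $\mu\leq M$ vanish
at $N$, so a cycle increases $I_N$ by an amount between $\delta^3/2$ and $2\delta^3$.
Hence $I_N\leq r^2$, and there are at most $2\delta^{-3}$ cycles and at most
$\delta^{-4}$ stages in all.

\emph{The outer modes.} We first count the pulses of a stage that start from a critical
state. The modulus $|z_{n_\mu}|$ is monotone during the stage. By \eqref{eq:p1}, at most
$O(\eta\delta^{-27}/h)$ pulses start with $|z_{n_\mu}|<\eta$. Each of the other pulses
changes $I_{n_\mu}$ by at least $\frac12\eta\delta^{27}h$, always in the same direction.

Let $\kappa$ be exceptional. Then $\kappa\cdot k^\mu=\kappa_{n_\mu}\neq0$. By
\eqref{eq:twist} and \eqref{eq:p2}, such a pulse changes $\kappa\cdot\omega(I)$ by
\[
-\tfrac23\kappa_{n_\mu}(I'_{n_\mu}-I_{n_\mu})\big(1+O(r^2)\big)+O(N\eta^2h).
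\]
The last term is negligible, since $N\eta$ is much smaller than $\delta^{27}$. So along
these pulses $\kappa\cdot\omega(I)$ is monotone, with steps $\gtrsim\eta\delta^{27}h$. It
lies in $(-\eta^2,\eta^2)$ for at most $O(\eta\delta^{-27}/h)$ of them. There are at most
$C_K$ exceptional vectors, so a stage contains $O(\eta\delta^{-27}/h)$ pulses that start
from a critical state.

By \eqref{eq:p3}, a stage thus increases $\|z\|_{\rm out}$ by $O(N\eta^2\delta^{-27})$.
When we pass to the next stage, the set $P_\mu$ may change. Adding a mode to it does not
increase $\|z\|_{\rm out}$. Removing one, in Step~3, increases it by $O(\eta^2)$. Summing
over all stages, we get
\[
\|z\|_{\rm out}\les N\eta^2\delta^{-31},\qquad\text{so}\qquad\|z\|_{\rm out}\leq\eta/2.
\]
This closes the induction.

\emph{Conclusion.} There are $O(\delta^{-31}/h)$ pulses, each of length $T$. The total
time is therefore
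\[
t_N\les\delta^{-31}\eta^{-9}=N^{931\sigma},
\]
and we may take $C_0=932\sigma$. The pulses have disjoint supports in time, so
$\|\lambda\|_{C^D}\leq C(D,c)\eta^9$. At time $t_N$ we have $|z_N|\geq r/\sqrt2$ and
$\|z\|_{\ell^2}\leq2r$. By Theorem~\ref{thm:birk}(i),
\[
\|v(t_N)\|_{H^{-1/2}}\les r,\qquad
N^{-1/2}|v_N(t_N)|\geq\frac r{\sqrt2}-O(r^2)>\frac r2.
\]
This proves Proposition~\ref{prop:cascade}. \qed

\section{Appendix: Proof of Lemma~\ref{lem:coupling}}

If $\mu\leq4$, then $g_\mu=\sqrt{n_\mu}\,(1+O(r))$ by Theorem~\ref{thm:birk}(i). So let
$\mu>4$ and $n_\mu=4n+\vs$, and write $m=9\vs$. The monomial $z^{k^\mu}$ is the product
of the variables with the signed frequencies
\begin{equation}\label{eq:xi}
4n+\vs,\quad n+\vs,\quad -(2n+\vs),\quad -(2n-\vs),
\end{equation}
taken with the multiplicities $1,16,9,1$.

If $\mu\leq M$, we let $\xi_i$ run over these four frequencies and set $p_*=0$. If
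$\mu=M+1$, we omit the first one, which is $N$, and set $p_*=1$. In both cases $l^*$
denotes the vector of multiplicities of the $\xi_i$, and $|\xi_i|\leq0.6N$. In this
appendix $I$ stands for the single action $I_N$.

\subsection*{Step 1: no partial resonances}
We claim that, for $n$ large,
\begin{equation}\label{eq:nonres}
\sum l_i\xi_i^3\neq\Big(\sum l_i\xi_i\Big)^3\qquad
\text{whenever } 0\leq l\leq l^*,\ \ \sum l_i\geq2.
\end{equation}
There are finitely many $l$, so it suffices to show that the two sides are different
polynomials in $n$. By the symmetry $n\to-n$ we may take $\vs=1$.

Take the frequencies \eqref{eq:xi} with multiplicities $e,a,b,b'\geq0$, where
$e,b'\in\{0,1\}$, and let their sum be $\alpha n+\beta$. Then
\[
b=3e-3b'+\beta-\alpha,\qquad a=2e-4b'+2\beta-\alpha.
\]
Equality of the two polynomials means that $\beta^3=\beta$, $\alpha\beta^2=\alpha$, and
\[
6e+12b'=\alpha^2\beta-3\alpha+2\beta,\qquad 42e+12b'=\alpha^3-7\alpha+6\beta.
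\]
If $\beta=0$, then $\alpha=0$ and all multiplicities vanish. If $\beta=-1$, then
$6e+12b'=-(\alpha+1)(\alpha+2)\leq0$. So $e=b'=0$, and $a\geq0$ leaves only
$(a,b)=(0,1)$.

If $\beta=1$, the two right sides are $(\alpha-1)(\alpha-2)$ and
$(\alpha-1)(\alpha-2)(\alpha+3)$. For $(e,b')=(0,0)$ we get $(a,b)=(1,0)$. For
$(e,b')=(1,0)$ and $(0,1)$ we get $\alpha=4$ and $\alpha=-2$ respectively, and $a=b=0$.
For $(e,b')=(1,1)$ we would need $\alpha=0$, which does not solve the equations. In every
case at most one frequency is present. This proves \eqref{eq:nonres}.

\subsection*{Step 2: an explicit family of solutions}
Let $q=-\frac13\Psi(z)$, where $z_{\pm N}=\sqrt I\,e^{\pm i\varphi}$ and all other
coordinates vanish. By Theorem~\ref{thm:birk}(iii), $q$ has period $2\pi/N$ and depends
only on $Nx+\varphi$. Under KdV it is a traveling wave, with $\dot\varphi=\omega_N$. The
rescaled function $V(y)=N^{-2}q(y/N)$ satisfies
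\begin{equation}\label{eq:V}
\|V\|_{H^{-1/2}}\les N^{-3/2}\sqrt I,\qquad
q_N=-\tfrac13\sqrt{NI}\,e^{i\varphi}(1+O(r)).
\end{equation}

For each $i$ there is a Bloch solution $\psi_i=e^{i\xi_ix/2}B_i(Nx)$ of
$-\psi''+q\psi=E_i\psi$, where $B_i$ is $2\pi$-periodic with mean $1$. Indeed, the
Fourier coefficients of $B=B_i$ must satisfy
\[
p(p+\xi_i/N)B_p=(VB)_0B_p-(VB)_p,\qquad p\neq0,
\]
and $|p(p+\xi_i/N)|\geq0.4p^2$. A contraction in $H^{3/2}$ gives a solution
$B_i=1+O(\|V\|_{H^{-1/2}})$. It is holomorphic in $V$ on a ball of $H^{-1/2}$ whose
radius is an absolute constant.

The Bloch solution with a given energy and multiplier is unique up to a constant factor.
Since $q$ is a traveling wave, there are therefore constants $\nu_i$ such that
$e^{i\nu_it/2}\psi_i$, with $\varphi$ replaced by $\varphi+\omega_Nt$, solves
\eqref{eq:lax}. As $I\to0$ we have $\nu_i\to\xi_i^3$.

Let $S_{ij}$ be the primitive of $\psi_i\psi_j$ that equals $e^{i(\xi_i+\xi_j)x/2}$ times
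a function of period $2\pi/N$. It exists because $0<|\xi_i+\xi_j|\leq1.2N$. No nonzero
constant has this form, so all the identities \eqref{eq:S} hold. For small complex
$\zeta$ define
\[
\tau=\det(\delta_{ij}+\zeta_jS_{ij}),\qquad
W(\zeta,\varphi)=-3q+6\partial_x^2\log\tau.
\]
This function is $2\pi$-periodic and has mean zero. Translation by $y$ acts on it by
$\zeta_i\to e^{i\xi_iy}\zeta_i$ and $\varphi\to\varphi+Ny$. By
Theorem~\ref{thm:darboux}, the KdV flow acts by $\zeta_i\to e^{i\nu_it}\zeta_i$ and
$\varphi\to\varphi+\omega_Nt$.

\subsection*{Step 3: Birkhoff coordinates of the family}
Let $Z=\Phi(W(\zeta,\varphi))$. We expand $Z$ in the monomials $\zeta^le^{ip\varphi}$,
and we discard all terms for which $l\leq l^*$ fails. We claim that what remains is
\begin{equation}\label{eq:Z}
Z_{\pm N}=\sqrt I\,e^{\pm i\varphi},\qquad Z_{\xi_i}=a_i\zeta_i,\qquad
Z_{n'}=0\ \text{ for all other } n',
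\end{equation}
for some constants $a_i$. The coefficients are real analytic in $\sqrt I$. So we may
assume that $I>0$ is as small as we like, in terms of $N$. The identities of
Theorem~\ref{thm:birk}(iii) extend to nearby complex potentials by analyticity.

The terms with $l=0$ are as claimed. A term $\zeta_ie^{ip\varphi}$ can occur in $Z_{n'}$
only if $n'=\xi_i+pN$ and $\omega_{n'}=\nu_i+p\omega_N$. But
\[
(\xi_i+pN)^3-\xi_i^3-pN^3=\tfrac14pN\big(3(2\xi_i+pN)^2+(p^2-4)N^2\big),
\]
and this has modulus at least $|p|$. So $p=0$. The linear term of $W$ in $\zeta_i$ is
$6\zeta_i\partial_x(\psi_i^2)$, and $d\Phi$ is bounded and injective. Hence
\[
0<|a_i|\les\|\psi_i^2\|_{H^{1/2}}\les N^{1/2},
\]
and the upper bound holds for all $I\leq r^2$. Since $a_i\neq0$, we also get
$\nu_i=\omega_{\xi_i}=\xi_i^3+O(I^2)$.

Recall that $\omega_N=N^3-\frac23I+O(I^2)$. The actions $Z_{n'}Z_{-n'}$ are invariant
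under translations and under KdV. So they contain only monomials with
$l\cdot\xi+pN=0$ and $l\cdot\nu+p\omega_N=0$. For small $I>0$ this forces $p=0$ and
$\sum l_i\xi_i=\sum l_i\xi_i^3=0$. By \eqref{eq:nonres}, $l=0$. Thus the actions, and
with them the frequencies, do not depend on $\zeta$.

A monomial $\zeta^le^{ip\varphi}$ can therefore occur in $Z_{n'}$ only if
$n'=l\cdot\xi+pN$ and $\omega_{n'}=l\cdot\nu+p\omega_N$. Letting $I\to0$, we see that $p$
is bounded and that $n'^3=\sum l_i\xi_i^3+pN^3$. Comparing the terms of order $I$, we see
that $p=\pm1$ if $n'=\pm N$, and that $p=0$ otherwise. In both cases
$\sum l_i\xi_i^3=(\sum l_i\xi_i)^3$. By \eqref{eq:nonres}, $\sum l_i\leq1$. This proves
\eqref{eq:Z}.

Put $X_i=\zeta_ie^{i\xi_ix}/(i\xi_i)$. The coefficient of $X^{l^*}$ in $\log\tau$ is a
periodic function of $Nx+\varphi$. Let $\Gamma$ be its Fourier coefficient of order
$p_*$. We compare the coefficients of $\zeta^{l^*}e^{ip_*\varphi}e^{imx}$ in the identity
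$W=\Psi(Z)$, and we obtain
\begin{equation}\label{eq:gGamma}
g_\mu(I)\,I^{p_*/2}\prod_ia_i^{l_i^*}=-6m^2\,\Gamma\prod_i(i\xi_i)^{-l_i^*}.
\end{equation}

\subsection*{Step 4: the size of $\Gamma$}
After conjugation by the diagonal matrix with entries $e^{i\xi_ix/2}$, the matrix
$(\zeta_jS_{ij})$ has the entries
\[
X_j\,\frac{2\xi_j}{\xi_i+\xi_j}\,R_{ij}(Nx).
\]
The fractions are uniformly bounded. The $R_{ij}$ are uniformly bounded holomorphic
functions of $V$ with values in the Wiener algebra, and $R_{ij}=1$ when $V=0$. So the
coefficient of $X^{l^*}$ in $\log\tau$ is also a uniformly bounded holomorphic function
of $V$.

Let $\tau^0$ be the determinant built from all four frequencies \eqref{eq:xi} at $V=0$.
By Cauchy's determinant formula,
\[
\tau^0=\sum_{\mathcal S}\ \prod_{i\in\mathcal S}X_i
\prod_{\substack{i,j\in\mathcal S\\ i<j}}
\Big(\frac{\xi_i-\xi_j}{\xi_i+\xi_j}\Big)^2,
\]
where $\mathcal S$ runs over the subsets of $\{1,2,3,4\}$. Let $\Gamma_n$ be the
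coefficient of $X_1X_2^{16}X_3^9X_4$ in $\log\tau^0$. As $n\to\infty$, $\tau^0$ tends to
$\tau_0+X_1\tau_1$, where, with $X=X_2$ and $Y=X_3+X_4$,
\[
\tau_0=1+X+Y+9XY,\qquad \tau_1=1+\tfrac9{25}X+9Y+\tfrac{729}{25}XY.
\]
So $\Gamma_n$ tends to $10$ times the coefficient of $X^{16}Y^{10}$ in $\tau_1/\tau_0$.
This coefficient is a rational number whose denominator is prime to $3$. Modulo $3$ we
have $\tau_1/\tau_0\equiv1/(1+X+Y)$, so the coefficient is congruent to
\[
\binom{26}{10}=5311735\equiv1\pmod3.
\]
In particular it is not zero. Hence $|\Gamma_n|\gtrsim1$ if $j_0$ is large.

If $\mu\leq M$, then \eqref{eq:V} gives $\Gamma=\Gamma_n+O(N^{-3/2})$.

If $\mu=M+1$, we need the term that is linear in $V$. The harmonic $q_Ne^{iNx}$ changes
$B_i$, to first order, by $-q_Ne^{iNx}/(N(N+\xi_i))$. It therefore changes $S_{ij}$ by
\[
\frac{2iq_N\,e^{i(N+(\xi_i+\xi_j)/2)x}}{N(N+\xi_i)(N+\xi_j)}
=-\zeta_1S_{i1}S_{1j},\qquad \zeta_1=\frac{iq_N}{2N}.
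\]
Here $S_{i1}$ and $S_{1j}$ are computed at $V=0$, with $\xi_1=N$. By the Schur complement
formula, this has the same first order effect on $\log\tau$ as adding the frequency $N$
with $X_1=q_Ne^{iNx}/(2N^2)$, apart from a term independent of the other $X_i$. Thus
\[
\Gamma e^{i\varphi}=\Gamma_n\,\frac{q_N}{2N^2}+O(N^{-3}I),
\]
and \eqref{eq:V} gives $|\Gamma|\gtrsim N^{-3/2}\sqrt I$.

In both cases \eqref{eq:gGamma} yields
\[
|g_\mu(I)|\gtrsim N^{-3/2}N^{-27}N^{-27/2}=N^{-42}
\]
for $0<I\leq r^2$, and by continuity also for $I=0$. This proves
Lemma~\ref{lem:coupling}. \qed

\end{document}
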